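\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\can}{g_{\mathrm{can}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Conformal eigenvalues of real projective spaces]{Sharp asymptotics for the conformal eigenvalues of real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda_k$ be the supremum of $\lambda_k^{n/2}V$ over the metrics on $\RP^n$ conformal to the round one.
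We prove that $\Lambda_k/\Lambda_1=1+(k-1)n^{-2}+o(n^{-2})$ as $n\to\infty$, for every fixed $k$.
In all sufficiently high dimensions, this disproves Kim's conjecture that $\Lambda_2$ is realized by the disjoint union of a round projective space and a round sphere.
We also show that, in high dimensions, the conformal volume bound for $\lambda_1$ holds for $\lambda_k$ up to a factor $1+o(1)$.
\end{abstract}

\maketitle

\section{Introduction}
Maximizing a Laplace eigenvalue in a conformal class is a classical problem of spectral geometry. Few answers are known beyond the first eigenvalue when the dimension exceeds two.
This paper treats the real projective spaces of high dimension.

\subsection{Conformal eigenvalues of projective spaces}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, with volume $V(M,g)$ and Laplace eigenvalues
\[
0=\lambda_0<\lambda_1\le\lambda_2\le\cdots .
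\]
We write $\can$ for the metric of curvature one on $\Sp^n$ or $\RP^n$, and $\omega_n=V(\Sp^n,\can)$. For these two manifolds put
\[
\Lambda_k(M)=\sup_{g\in[\can]}\lambda_k(g)^{n/2}\,V(M,g).
\]
The case $k=1$ is governed by the conformal volume of Li and Yau.

\begin{defn}[cf. \cite{LY82}]
For a conformal immersion $\Psi$ of a Riemannian manifold $U$ into $\Sp^N$, let
\[
V_c(\Psi)=\sup_{T\in\mathrm{Conf}(\Sp^N)}V\bigl(U,(T\circ\Psi)^*\can\bigr).
\]
The conformal volume $V_c(M)$ is the infimum of $V_c(\Psi)$ over all $N$ and all conformal immersions $\Psi:M\to\Sp^N$.
\end{defn}

\begin{thm}[\cite{LY82,ESI86}]\label{thm-LY}
One has $\lambda_1\le n\bigl(V_c(M)/V(M,g)\bigr)^{2/n}$. Equality holds if, up to scaling, $(M,g)$ has a minimal isometric immersion into a sphere by first eigenfunctions. In particular,
\[
\Lambda_1(\Sp^n)=n^{n/2}\omega_n,\qquad \Lambda_1(\RP^n)=\tfrac12(2n+2)^{n/2}\omega_n .
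\]
\end{thm}

By attaching round spheres along thin necks, Colbois and El Soufi \cite{CES03} proved
\begin{equation}\label{eq-bubble}
\Lambda_k(M)\ge\Lambda_1(M)+(k-1)\Lambda_1(\Sp^n).
\end{equation}
Equality holds for $\Sp^2$ and all $k$ \cite{KNPP21}, and for $\Sp^n$ and $k=2$ in every dimension \cite{Kim22}.
It also holds for $\RP^2$, by Nadirashvili and Penskoi \cite{NP18} for $k=2$ and by Karpukhin \cite{Kar21} for all $k$.
A recent preprint of Pigazzini \cite{Pig26} obtains the analogous result for the second eigenvalue of the two-torus.
For projective spaces of higher dimension, Kim proposed the following.

\begin{conj}[\cite{Kim24}]\label{conj}
For every $n\ge3$, $\ \Lambda_2(\RP^n)=\Lambda_1(\RP^n)+\Lambda_1(\Sp^n)$.
\end{conj}

By folding the Veronese embedding, she proved $\Lambda_2(\RP^n)\le2\Lambda_1(\RP^n)$. Eddaoudi and Girouard \cite{EG25} extended this bound to general manifolds. To our knowledge, the best estimates so far are therefore
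\begin{equation}\label{eq-known}
1+2\Bigl(\frac{n}{2n+2}\Bigr)^{n/2}\le\frac{\Lambda_2(\RP^n)}{\Lambda_1(\RP^n)}\le2,
\end{equation}
and Conjecture \ref{conj} asserts equality on the left. Our main result shows that neither side is sharp.

\begin{thm}\label{thm-main}
For every fixed $k\ge2$, as $n\to\infty$,
\begin{equation}\label{eq-main}
\frac{\Lambda_k(\RP^n)}{\Lambda_1(\RP^n)}=1+\frac{k-1}{n^2}+o\Bigl(\frac1{n^2}\Bigr).
\end{equation}
\end{thm}

The gain from attaching a sphere is exponentially small in $n$, so it is never optimal in this range.

\begin{cor}\label{cor-main}
For every $k\ge2$ there is $n_k$ such that
\[
\Lambda_k(\RP^n)>\Lambda_{k-j}(\RP^n)+\Lambda_j(\Sp^n)\qquad\text{for } n\ge n_k,\ 1\le j<k .
\]
In particular, Conjecture \ref{conj} is false for all $n\ge n_2$.
\end{cor}

\begin{rem}
The metrics giving the lower bound in \eqref{eq-main} are smooth and uniformly close to a round metric.
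We have not computed $n_2$, and our argument does not decide Conjecture \ref{conj} in a given low dimension such as $n=3$.
\end{rem}

\subsection{Conformal upper bounds for higher eigenvalues}
Our method comes from Chen \cite{Che22}, who showed that $\lambda_1$ in Theorem \ref{thm-LY} can be replaced by the harmonic mean of $\lambda_1,\dots,\lambda_n$.
His proof rests on two observations about a conformal map into a sphere.
First, after a rotation of the target, all but a few coordinates are orthogonal to the low eigenfunctions.
Second, the total mass and energy of the coordinates are known exactly, while a single coordinate carries at most $1/n$ of the energy density.
See \cite{XW23} for a related argument on Euclidean domains, and \cite{HLT26,WZ26} for recent work on reciprocal sums.

A bound for the harmonic mean does not by itself control $\lambda_2$, since $\lambda_1$ can be arbitrarily small.
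We instead discard the exceptional coordinates and estimate the loss. On a general manifold this gives the following.

\begin{thm}\label{thm-general}
For every $k\ge1$ and $\varepsilon>0$ there is a constant $C(k,\varepsilon)$ such that every closed $(M,g)$, of any dimension $n\ge2$, satisfies
\begin{equation}\label{eq-general}
\lambda_k\le\bigl((1+\varepsilon)n+C(k,\varepsilon)\bigr)\Bigl(\frac{V_c(M)}{V(M,g)}\Bigr)^{2/n}.
\end{equation}
\end{thm}

The round sphere shows that the leading term $n$ cannot be lowered.
Kokarev \cite{Kok20}, refining Korevaar's theorem \cite{Kor93}, proved a conformal volume bound with the optimal growth $k^{2/n}$. His constant depends on $n$ and on the dimension of the target sphere. Theorem \ref{thm-general} concerns the opposite regime, where $k$ is fixed and $n$ is large.

\medskip
In Sect.~\ref{Sect-2} we collect facts about the Veronese embedding.
In Sect.~\ref{Sect-3} we prove a localized form of Theorem \ref{thm-general} and use it to exclude concentration of volume on $\RP^n$.
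Theorem \ref{thm-main} and Corollary \ref{cor-main} are proved in Sect.~\ref{Sect-4}.
The disproof of Conjecture \ref{conj} needs only Sects.~\ref{Sect-2} and \ref{Sect4.1}.

\section{Preliminaries}\label{Sect-2}
In this section $M=\RP^n$, and functions on $M$ are regarded as even functions of $x\in\S^n\subset\mathbb{R}^{n+1}$, where $\Sp^n$ is the unit sphere.
Constants $C$ never depend on $n$.
We fix a smooth function $\beta:\mathbb R\to[0,1]$ with $\beta=1$ on $(-\infty,1]$ and $\beta=0$ on $[2,\infty)$.

\subsection{The Veronese embedding}
Let $\cS$ be the space of traceless symmetric $(n+1)\times(n+1)$ matrices, with the Hilbert--Schmidt inner product. It has dimension $n(n+3)/2$. Define $\phi:M\to\cS$ by
\[
\phi=\sqrt{\tfrac{n+1}{n}}\Bigl(xx^T-\tfrac{1}{n+1}I\Bigr),\qquad
\phi_a=\langle\phi,a\rangle=\sqrt{\tfrac{n+1}{n}}\;x^Tax\quad(a\in\cS).
\]
This is a minimal embedding into the unit sphere, with induced metric $g_0=\frac{2(n+1)}n\can$. For this metric,
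\begin{equation}\label{eq-ver}
|\phi|=1,\quad|\nabla\phi|^2=n,\quad\Delta\phi=-n\phi,\quad \mathrm{Ric}=\rho g_0,\quad\rho=\frac{n(n-1)}{2(n+1)}.
\end{equation}
Put $V_0=V(M,g_0)$, so that $\Lambda_1(M)=n^{n/2}V_0$ and $V_0\ge2^{n/2-1}\omega_n$.
We write $\PP$ for the normalized volume measure of $g_0$, $\E$ for its integral, and $\|\cdot\|_p$ for its $L^p$ norm.

The first three eigenspaces of $g_0$ are the spaces $\cH_0,\cH_2,\cH_4$ of spherical harmonics of degrees $0,2,4$. Their eigenvalues are
\[
0,\qquad n,\qquad \ell=\frac{2n(n+3)}{n+1}.
\]
Here $\cH_2=\{\phi_a\}$ and $\|\phi_a\|_2^2=|a|^2/\dim\cS$. For $|a|=1$, differentiation gives
\begin{equation}\label{eq-point}
|\nabla\phi_a|^2\le\min\{1,\,2|ax|^2\},\qquad|\nabla^2\phi_a|\le C(1+\sqrt n\,|\phi_a|).
\end{equation}
If $X$ is a vector field and $G=d\phi(X)$, then
\begin{equation}\label{eq-G}
\langle\phi,G\rangle=0,\quad\langle\nabla\phi,\nabla G\rangle=\dive X,\quad|\nabla G|^2=|\nabla X|^2+(n-\rho)|X|^2.
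\end{equation}
The last identity is the contracted Gauss equation for $M\subset\cS$.

\subsection{Concentration estimates}
For a subspace $L\subset\cS$, let $P_L$ be the orthogonal projection onto $L$. We need a standard Chernoff bound, with the right exponential rate.

\begin{lem}\label{lem-tail}
Let $0<\tau<1$ and $m\ge1$. For all large $n$ and all $L$ with $\dim L\le m$,
\[
\PP(|P_L\phi|\ge s)\le C(m,\tau)(1-\tau s)^{n/2},\qquad0\le s\le1 .
\]
\end{lem}
\begin{proof}
Put $\sigma=\sqrt\tau$ and $t=\sigma/(1-\sigma s)$. Let $\xi$ be a standard Gaussian vector in $\mathbb R^{n+1}$. For a unit $a\in\cS$, the probability that $x^Tax\ge s$ equals the probability that $\xi^T(a-sI)\xi\ge0$. This is at most the mean of $\exp(\frac t2\xi^T(a-sI)\xi)$, which equals
\[
\det\bigl((1+ts)I-ta\bigr)^{-1/2}=(1-\sigma s)^{(n+1)/2}\det(I-\sigma a)^{-1/2}.
\]
Since $\tr a=0$ and $|\tr a^j|\le1$ for $j\ge2$, we have $-\log\det(I-\sigma a)\le1/(1-\sigma)$.

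Now take a finite net of the unit sphere of $L$, of cardinality depending only on $m$ and $\tau$, such that $\max_a\phi_a\ge\sqrt\sigma\,|P_L\phi|$.
For large $n$, the inequality $|P_L\phi|\ge s$ forces $x^Tax\ge\sigma s$ for some $a$ in the net. Summing over the net proves the lemma.
\end{proof}

For functions or tensors depending on $n$, we write
\[
f=\cO(r_n)\quad\text{if}\quad\|f\|_p\le C_p\,r_n\ \text{ for every }p<\infty .
\]
By H\"older's inequality such estimates can be multiplied.
We call a set \emph{negligible} if its measure is $O(n^{-j})$ for every $j$.
If $f=\cO(n^{-r})$ and $r'<r$, then $\{|f|\ge n^{-r'}\}$ is negligible by Markov's inequality.

Apply Lemma \ref{lem-tail} to a unit $a\in\cS$ and to the traceless part of $a^2$, whose norm is at most one. This gives $\phi_a=\cO(n^{-1})$ and $|ax|^2=\cO(n^{-1})$. By \eqref{eq-point}, uniformly in $|a|=1$,
\begin{equation}\label{eq-size}
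\phi_a=\cO(n^{-1}),\qquad\nabla\phi_a=\cO(n^{-1/2}),\qquad\nabla^2\phi_a=\cO(1).
\end{equation}

\subsection{The Gaussian limit}\label{Sect2.3}
Fix $m$ and let $y=\sqrt n\,(x_1,\dots,x_m)$. As $n\to\infty$, all moments of $y$ converge to those of the standard Gaussian measure on $\mathbb R^m$, whose integral we denote by $\gamma$. For functions $f_1,f_2$ of $y$, with Euclidean gradients $Df_1,Df_2$,
\begin{equation}\label{eq-grad}
\langle\nabla f_1,\nabla f_2\rangle=\frac{n^2}{2(n+1)}\Bigl(Df_1\cdot Df_2-\frac1n(y\cdot Df_1)(y\cdot Df_2)\Bigr).
\end{equation}
The Hermite polynomials $H_2(t)=t^2-1$ and $H_4(t)=t^4-6t^2+3$ satisfy
\[
\gamma(H_2^2)=2,\qquad\gamma(H_4^2)=24,\qquad H_2^2=H_4+4H_2+2 .
\]
If $H$ is a product of Hermite polynomials in distinct variables, of total degree $j$, then $\gamma(DH\cdot Df)=j\,\gamma(Hf)$ for every polynomial $f$.

\section{Proofs of the conformal upper bounds}\label{Sect-3}
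In this section, gradients and integrals refer to $g$.

\subsection{The inequality in \eqref{eq-general}}
Theorem \ref{thm-general} follows from the next proposition by taking $U=M$ and $\eta=1$.

\begin{prop}\label{prop-local}
Let $U\subset M$ be open and let $\Psi:U\to\Sp^N$ be a conformal immersion. Let $\eta:M\to[0,1]$ be Lipschitz and compactly supported in $U$, with $v=\int\eta^2>0$. Then, with $C=C(k,\varepsilon)$,
\[
\lambda_k\le\bigl((1+\varepsilon)n+C\bigr)\Bigl(\frac{V_c(\Psi)}{v}\Bigr)^{2/n}+\frac Cv\int|\nabla\eta|^2 .
\]
\end{prop}
\begin{proof}
Let $u_0,\dots,u_{k-1}$ be the first $k$ eigenfunctions. Put $\kappa=(V_c(\Psi)/v)^{2/n}$, and define $\delta$ by $(1-k\delta)^{-1}=1+\varepsilon$.
Starting from $\eta_0=\eta$, we construct Lipschitz functions $\eta_0\ge\eta_1\ge\dots\ge0$. Write $v_j=\int\eta_j^2$ and $e_j=\int|\nabla\eta_j|^2$.

Given $\eta_j$, the balancing lemma of Hersch and Li--Yau \cite{Her70,LY82} provides $T\in\mathrm{Conf}(\Sp^N)$ such that $\Phi=T\circ\Psi$ satisfies $\int\eta_j^2\Phi=0$. If $\Phi^*\can=fg$, then $|\nabla\Phi|^2=nf$, and $|\nabla\Phi_a|^2\le f$ for $\Phi_a=\langle\Phi,a\rangle$ with $|a|=1$. By H\"older's inequality,
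\begin{equation}\label{eq-holder}
\int f\eta_j^2\le V_c(\Psi)^{2/n}v_j^{1-2/n}\le\kappa v .
\end{equation}

\textbf{Case 1:} $\int\eta_j^2\Phi_a^2\le\delta v_j$ for every unit $a$.
As in \cite{Che22}, we rotate the target so that the vectors $\int\eta_j\Phi u_i$, $0\le i<k$, lie in the span of the first $k$ coordinate axes. The other coordinates of $\eta_j\Phi$ are test functions for $\lambda_k$. Summing their Rayleigh inequalities gives
\[
\lambda_k(1-k\delta)v_j\le\int|\nabla(\eta_j\Phi)|^2=e_j+n\int f\eta_j^2 .
\]
By \eqref{eq-holder} and the inequality $(v/v_j)^{2/n}\le1+2v/(nv_j)$,
\begin{equation}\label{eq-case1}
\lambda_k\le(1+\varepsilon)\Bigl(n\kappa+\frac{e_j+2\kappa v}{v_j}\Bigr).
\end{equation}
In this case we stop.

\textbf{Case 2:} $\int\eta_j^2\Phi_a^2>\delta v_j$ for some unit $a$.
Since $|\Phi_a|\le1$ and $\int\eta_j^2\Phi_a=0$, the positive and negative parts satisfy $\int\eta_j^2\Phi_a^\pm\ge\delta v_j/2$. Put
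\[
\eta_{j+1}=\eta_j\Phi_a^+,\qquad\zeta_{j+1}=\eta_j\Phi_a^- .
\]
By the Cauchy--Schwarz inequality, each has squared $L^2$ norm at least $\delta^2v_j/4$. By \eqref{eq-holder}, each has energy at most $2e_j+2\kappa v$.

Thus $v_j\ge v/C$ and $e_j\le C(e_0+\kappa v)$ for $j\le k$.
If Case 1 occurs at some $j<k$, then \eqref{eq-case1} proves the proposition.
Otherwise the $k+1$ functions $\zeta_1,\dots,\zeta_k,\eta_k$ have pairwise vanishing products and Rayleigh quotients at most $C(\kappa+e_0/v)$. The min-max principle then completes the proof.
\end{proof}

\subsection{A corollary for projective spaces}
\begin{cor}\label{cor-ball}
Fix $k$ and let $n$ be large. Suppose that $g\in[\can]$ on $M=\RP^n$ satisfies $\lambda_k(g)=n$ and $V(M,g)\ge V_0$. Then every $\can$-ball of radius $1/2$ has $g$-volume at most $n^{-4}V(M,g)$.
\end{cor}
\begin{proof}
Suppose that $B_0$ is a ball for which this fails. Let $B_i$, $0\le i\le8$, be the concentric balls of radii $\frac12+\frac i{16}$. For some $i\le7$ we have $V(B_{i+1},g)\le\sqrt n\,V(B_i,g)$.
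Take $\eta:M\to[0,1]$ equal to $1$ on $B_i$ and to $0$ outside $B_{i+1}$, with $\can$-Lipschitz constant $16$. Then
\[
v=\int\eta^2\ge n^{-4}V_0,\qquad\text{so}\qquad(\omega_n/v)^{2/n}\le\tfrac12+o(1).
\]
H\"older's inequality and the conformal invariance of $\int|\nabla\eta|^n$ give
\[
\int|\nabla\eta|^2\le256\,\omega_n^{2/n}(\sqrt n\,v)^{1-2/n}.
\]
The concentric ball $U$ of radius $3/2$ lifts to $\Sp^n$. The lift $\Psi$ is injective, so $V_c(\Psi)\le\omega_n$. Proposition \ref{prop-local} with $\varepsilon=\frac12$ yields
\[
n\le\bigl(\tfrac32n+C\sqrt n\bigr)\bigl(\tfrac12+o(1)\bigr),
\]
which is false for large $n$.
\end{proof}

\section{Proofs for projective spaces}\label{Sect-4}
From now on $M=\RP^n$, the integer $d=k-1\ge1$ is fixed, $n$ is large, and derivatives refer to $g_0$.
A conformal metric $g=w^{2/n}g_0$ has volume $V_0\,\E w$ and Rayleigh quotient
\[
\E\bigl(w^{1-2/n}|\nabla f|^2\bigr)\big/\E\bigl(wf^2\bigr).
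\]

\subsection{The lower bound in \eqref{eq-main}}\label{Sect4.1}
We perturb $g_0$ in a way that sacrifices $d$ eigenvalues of the first cluster and raises all the others.

\textbf{Step 1: the metric.}
Fix $0<\delta<\frac12$ and $0\le\theta\le2d$. Let $y=\sqrt n\,(x_1,\dots,x_d)$. For $|\alpha|\le\delta$ put
\[
u=\frac16\sum_{i\le d}H_4(y_i)-\delta\sum_{i<j\le d}H_2(y_i)H_2(y_j)+\alpha\sum_{i\le d}H_2(y_i).
\]
All estimates and limits below are uniform in $\alpha$. Define
\[
\tilde u=\beta(n^{-1/4}|y|^2)\,u,\quad h=\frac{\tilde u-\E\tilde u}{n},\quad w=(1+h)^{\frac n{n-2}},\quad\lambda=n+\frac\theta{n^2}.
\]
The cutoff differs from $1$ only on a negligible set, and
\[
\E h=0,\qquad\|h\|_\infty\le Cn^{-1/2},\qquad h=\cO(n^{-1}),\qquad\nabla h=\cO(n^{-1/2}).
\]
Hence $g=w^{2/n}g_0$ is a smooth metric, and $\E w\ge1$ by Jensen's inequality.
To obtain $\lambda_k(g)\ge\lambda$, it suffices to show that
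\[
Q(f)=\E\bigl((1+h)|\nabla f|^2-\lambda wf^2\bigr)
\]
is nonnegative on a subspace of $H^1(M)$ of codimension $k$.

Put $q=\lambda w-n(1+h)$. Taylor expansion gives
\[
q=(1+h)\Bigl(\frac\theta{n^2}+\frac{2\lambda}{n-2}\log(1+h)\Bigr)+\cO(n^{-3}),
\]
and therefore
\begin{equation}\label{eq-q}
q=\cO(n^{-1}),\qquad\E q=\theta n^{-2}+\E h^2+O(n^{-3}).
\end{equation}

\textbf{Step 2: reduction to a form on $\cS$.}
Integration by parts shows that the bilinear form of $Q$ satisfies
\[
Q(\phi_a,f)=-\E(R_af),\qquad R_a=\langle\nabla h,\nabla\phi_a\rangle+q\phi_a .
\]
If $f\perp\cH_0\oplus\cH_2$ in $L^2(\PP)$, then $\E|\nabla f|^2\ge2n\,\E f^2$. Since $h\to0$ uniformly, it follows that $Q(f)\ge(1-\delta)n\,\E f^2$ for large $n$. Completing the square, we get
\begin{equation}\label{eq-B}
Q(\phi_a+f)\ge B(a):=-\E(R_a\phi_a)-\frac{\E R_a^2}{(1-\delta)n}.
\end{equation}

We first compute the trace of the quadratic form $B$. Summing over an orthonormal basis of $\cS$ gives the pointwise identities
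\[
\sum R_a\phi_a=q,\qquad\sum R_a^2=|\nabla h|^2+q^2 .
\]
Also $\gamma(u)=0$, $\gamma(u^2)=\frac23d+O(\delta^2)$ and $\gamma(|Du|^2)=\frac83d+O(\delta^2)$. By \eqref{eq-q} and \eqref{eq-grad},
\begin{equation}\label{eq-trB}
\lim_{n\to\infty}n^2\tr B=-\theta-\gamma(u^2)-\frac{\gamma(|Du|^2)}{2(1-\delta)}=-\theta-2d+O(\delta).
\end{equation}
Here and below the constant in $O(\delta)$ depends only on $d$.

For $|a|\le1$ we have $R_a=\cO(n^{-1})$ by \eqref{eq-size}. Hence
\[
B(a)=-\tfrac12\E\langle\nabla h,\nabla(\phi_a^2)\rangle+O(n^{-3})=O(n^{-2}).
\]
Suppose that $n\phi_a$ is a polynomial in $y_1,\dots,y_d$ and $y_{d+1}=\sqrt n\,x_{d+1}$ whose coefficients converge to those of a polynomial $p$. Then \eqref{eq-grad} gives
\[
n^2B(a)\to-\tfrac14\gamma\bigl(Du\cdot D(p^2)\bigr).
\]
Let $E_{ij}$ be the elementary matrices, and let $i\ne j$ be indices at most $d$. The rules of Sect.~\ref{Sect2.3} give the following values.
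\begin{equation}\label{eq-table}
\begin{array}{c|c|c|c}
a&p&\gamma(Du\cdot D(p^2))&\lim n^2B(a)\\ \hline
E_{ii}-I/(n+1)&H_2(y_i)&16+16\alpha&-4-4\alpha\\
(E_{ij}+E_{ji})/\sqrt2&\sqrt2\,y_iy_j&-32\delta+16\alpha&8\delta-4\alpha\\
(E_{i,d+1}+E_{d+1,i})/\sqrt2&\sqrt2\,y_iy_{d+1}&8\alpha&-2\alpha
\end{array}
\end{equation}

\textbf{Step 3: discarding $d$ coordinates.}
Let $\cS_0$ be the span of the $d$ matrices in the first row of \eqref{eq-table}. Their Gram matrix is $I+O(n^{-1})$, so
\begin{equation}\label{eq-tr0}
n^2\tr(B|_{\cS_0})\to-4d(1+\alpha).
\end{equation}
Write matrices in blocks according to $\mathbb R^{n+1}=\mathbb R^d\oplus\mathbb R^{n+1-d}$. Then $\cS_0^\perp=\cS_1\oplus\cS_2\oplus\cS_3$, where
\begin{itemize}
\item $\cS_1$ consists of the upper diagonal blocks with zero diagonal;
\item $\cS_2$ consists of the off-diagonal blocks;
\item $\cS_3$ consists of the traceless lower diagonal blocks.
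\end{itemize}
(If $d=1$, then $\cS_1=0$ and it is omitted.)
The form $B$ is invariant under signed permutations of $x_1,\dots,x_d$ and under $O(n+1-d)$. The three spaces are irreducible and pairwise inequivalent for the product of these groups. Hence they are $B$-orthogonal, and $B(a)=b_i|a|^2$ on $\cS_i$ for some numbers $b_i$.

The number $b_2$ depends continuously on $\alpha$. By \eqref{eq-table}, it has opposite signs at $\alpha=\pm\delta$ when $n$ is large. Choose $\alpha=\alpha_n$ so that $b_2=0$.
Again by \eqref{eq-table}, $3\delta\le n^2b_1\le13\delta$. Since $\dim\cS_1=d(d-1)/2$, subtracting from \eqref{eq-trB} and using \eqref{eq-tr0} gives
\[
n^2b_3\dim\cS_3=2d-\theta+O(\delta)+o(1).
\]
Given $\theta<2d$, we fix $\delta$ so small that $b_3>0$ for large $n$. Then $B\ge0$ on $\cS_0^\perp$.
By \eqref{eq-B}, $Q\ge0$ on the functions that are $L^2(\PP)$-orthogonal to $1$ and to all $\phi_a$ with $a\in\cS_0$. This subspace has codimension $d+1=k$. Thus $\lambda_k(g)\ge\lambda$, and
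\[
\frac{\Lambda_k(M)}{\Lambda_1(M)}\ge\Bigl(\frac\lambda n\Bigr)^{n/2}\E w\ge1+\frac\theta{2n^2}.
\]
Since $\theta<2d$ is arbitrary, the lower bound follows.

\subsection{The upper bound in \eqref{eq-main}}\label{Sect4.2}
Let $g=w^{2/n}g_0$ be scaled so that $\lambda_k(g)=n$. We must show that $\E w\le1+dn^{-2}+o(n^{-2})$, so we may assume $\E w\ge1$. All estimates below are uniform in $g$.

\textbf{Step 1: the test map.}
Let $u_0,\dots,u_d$ be the first $k$ eigenfunctions of $g$. Choose orthonormal $a_1,\dots,a_d\in\cS$ whose span contains the vectors $\E(wu_j\phi)$, $1\le j\le d$. Let $P$ be the projection onto this span, and decompose
\[
\psi=|P\phi|^2=\psi_0+\psi_2+\psi_4,\qquad\psi_j\in\cH_j .
\]
We claim that
\begin{equation}\label{eq-psi4}
\|\psi_4\|_2^2\le24d\,n^{-4}.
\end{equation}
Indeed, $\psi_4=\frac{n+1}n\langle T,x^{\otimes4}\rangle$, where $T$ is the orthogonal projection of $\sum a_i\otimes a_i$ onto the symmetric trace-free $4$-tensors. Thus $|T|^2\le d$. Wick's formula gives
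\[
\E\langle T,x^{\otimes4}\rangle^2=\frac{24|T|^2}{(n+1)(n+3)(n+5)(n+7)},
\]
and \eqref{eq-psi4} follows.

We discard the coordinates $P\phi$, and add a tangential correction in order to reach the sharp constant. Put
\[
\chi=\tfrac14\psi_2+\tfrac16\psi_4,\qquad X=\beta(n^{3/2}\psi)\nabla\chi,\qquad G=d\phi(X).
\]
Let $P'$ be the projection onto the span of $a_1,\dots,a_d$ and the vectors $\E(wu_jG)$, $1\le j\le d$. Define
\[
F_0=(I-P)\phi+(I-P')G,\qquad c=\frac{\E(wF_0)}{\E w},\qquad F=F_0-c .
\]
Every coordinate of $F$ is orthogonal to $u_0,\dots,u_d$ in $L^2(g)$. Hence
\begin{equation}\label{eq-Ray}
\E\bigl(|F|^2w\bigr)\le\E\bigl(b\,w^{1-2/n}\bigr),\qquad b=\tfrac1n|\nabla F_0|^2 .
\end{equation}
By \eqref{eq-ver} and \eqref{eq-G},
\begin{align}
|F_0|^2&=1-\psi-2\langle P'\phi,G\rangle+|(I-P')G|^2,\label{eq-F}\\
|\nabla F_0|^2&=n-|\nabla P\phi|^2+2\dive X-2\langle\nabla P'\phi,\nabla G\rangle+|\nabla(I-P')G|^2.\label{eq-dF}
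\end{align}

We record the sizes of these terms. Since $\|\psi_2\|_2\le\|\psi\|_2\le Cn^{-2}$, we have $\psi_2=\phi_{a_0}$ with $|a_0|\le C/n$. Moreover,
\begin{equation}\label{eq-chi}
\chi=\tfrac16(\psi-\psi_0)+\tfrac1{12}\phi_{a_0},\qquad\Delta\psi=2|\nabla P\phi|^2-2n\psi .
\end{equation}
The field $X$ equals $\nabla\chi$ outside a negligible set. Both fields and their first derivatives are bounded by a power of $n$. So $X-\nabla\chi$ and its first derivatives are $\cO(n^{-j})$ for every $j$. Now \eqref{eq-size} and \eqref{eq-G} give
\begin{equation}\label{eq-Gsize}
G=\cO(n^{-3/2}),\qquad\nabla G=\cO(n^{-1}),\qquad\dive X=\cO(n^{-1}).
\end{equation}
Since $\E\langle G,a\rangle=-\E(\phi_a\dive X)$, we also have
\begin{equation}\label{eq-Gmean}
|\E G|\le Cn^{-2}.
\end{equation}
On the support of $X$ we have $|P\phi|\le2n^{-3/4}$. By \eqref{eq-point} and \eqref{eq-chi}, there $|\nabla\chi|\le Cn^{-3/4}$ and $|\nabla^2\chi|+|\Delta\chi|\le C$, and the gradient of the cutoff is at most $Cn^{3/4}$. Hence, everywhere on $M$,
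\begin{equation}\label{eq-sup}
|G|\le Cn^{-3/4},\qquad|\nabla G|+|\dive X|\le C,\qquad b\le1+C/n .
\end{equation}

\textbf{Step 2: eliminating $w$.}
Let $L$ be spanned by $c$ and the range of $P'$, so that $\dim L\le2d+1$. Put
\[
s=|P_L\phi|,\qquad\Omega=\{s\ge0.99\}.
\]
On $\Omega$, the point $\phi$ lies within $0.15$ of the unit ball of $L$. This ball is covered by $C$ sets of diameter $1/4$. Hence $\Omega$ is a union of $C$ sets whose images under $\phi$ have diameter at most $0.55$.
Two points at $\can$-distance $r$ have images at distance at least $\sqrt2\sin r$, and $\sqrt2\sin\frac12>0.55$. So each of these sets lies in a ball of radius $1/2$. Corollary \ref{cor-ball} gives
\begin{equation}\label{eq-Omega}
\E(w1_\Omega)\le Cn^{-4}\,\E w .
\end{equation}

Since $(I-P_L)F=(I-P_L)(\phi+G)$, we have
\[
|F|^2\ge1+|G|^2-(s+|G|)^2=1-s^2-2s|G| .
\]
Define $A=1$ on $\Omega$ and $A=(n|F|^2-2)/(n-2)$ elsewhere. By \eqref{eq-sup}, $A\ge1-\tau_0s>0$ for large $n$, where $\tau_0=0.995$. Young's inequality gives
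\[
b\,w^{1-2/n}\le\Bigl(1-\frac2n\Bigr)Aw+\frac2nW,\qquad W=b^{n/2}A^{1-n/2}.
\]
The function $|F|^2-(1-\frac2n)A$ equals $\frac2n$ outside $\Omega$ and is at least $-1$ on $\Omega$. So \eqref{eq-Ray} and \eqref{eq-Omega} imply
\begin{equation}\label{eq-wW}
(1-Cn^{-3})\,\E w\le\E W .
\end{equation}

Fix $p>1$ and $\tau$ with $p\tau_0<\tau<1$. By \eqref{eq-sup} and Bernoulli's inequality, $W^p\le C(1-p\tau_0s)^{-n/2}$. Lemma \ref{lem-tail} then gives
\[
\E W^p\le C+Cn\int_0^1\Bigl(\frac{1-\tau r}{1-p\tau_0r}\Bigr)^{n/2}dr\le C .
\]
By H\"older's inequality, a negligible set contributes $O(n^{-j})$ to $\E W$, for every $j$.

\textbf{Step 3: expansion of $W$.}
Put $Z=\frac12(|\nabla F_0|^2-n|F_0|^2)$. From \eqref{eq-F}--\eqref{eq-Gsize} and \eqref{eq-size},
\begin{equation}\label{eq-Z}
Z=-\tfrac14\Delta\psi+\Delta\chi+\cO(n^{-3/2})=\tfrac\ell{12}\psi_4+\cO(n^{-3/2}),
\end{equation}
and also $Z=\cO(n^{-1})$ and $|F_0|^2-1=\cO(n^{-2})$.

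We next show that the unknown mean $c$ does no harm. Write $c=|c|e$ with $|e|=1$, and put
\[
f=\langle F_0,e\rangle,\qquad t=\min\{|c|,n^{-3/4}\}.
\]
Then $f=\cO(n^{-1})$, and $\E f=O(n^{-2})$ by \eqref{eq-Gmean}. Wherever $|f|\le n^{-3/4}$ we have $(f-|c|)^2\ge(f-t)^2$, that is, $|F|^2\ge|F_0|^2-2tf+t^2$. The set $\Omega$ is negligible by Lemma \ref{lem-tail}. Hence, outside a negligible set,
\[
A\ge1+z,\qquad z=\frac n{n-2}\bigl(|F_0|^2-1-2tf+t^2\bigr)=\cO(n^{-2}+t^2).
\]
Use $\log b\le b-1$, and $-\log(1+z)\le-z+z^2$ for $|z|\le\frac12$. Outside a negligible set we obtain
\[
\log W\le Y:=Z+ntf-\tfrac n2t^2+nz^2 .
\]
Since $Y=\cO(n^{-1/2})$, we may also assume $|Y|\le n^{-1/4}$ there. By the end of Step 2,
\[
\E W\le1+\E Y+\bigl(\tfrac12+n^{-1/4}\bigr)\E Y^2+O(n^{-3}).
\]
Now $\|Y-Z\|_2\le C(t+nt^2+n^{-3})$. We also have $t/n\le n^{-5/2}+\sqrt n\,t^2$ and $n^2t^4\le\sqrt n\,t^2$. Therefore
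\begin{align*}
\E Y&\le\E Z-\tfrac n2t^2+C\bigl(n^{-5/2}+\sqrt n\,t^2\bigr),\\
\E Y^2&\le\E Z^2+C\bigl(n^{-5/2}+\sqrt n\,t^2\bigr).
\end{align*}
For large $n$ the term $-\frac n2t^2$ absorbs the other terms in $t$, so
\begin{equation}\label{eq-WZ}
\E W\le1+\E Z+\tfrac12\E Z^2+o(n^{-2}).
\end{equation}

\textbf{Step 4: the constant.}
For a map $K:M\to\cS$ let $Q_0(K)=\E(|\nabla K|^2-n|K|^2)$. Since $\lambda_1(g_0)=n$, we have $Q_0(K)\ge-n|\E K|^2$. The map $(I-P)\phi$ lies in the kernel of $Q_0$. With \eqref{eq-Gmean}, this gives
\[
2\,\E Z=Q_0(F_0)=Q_0(G)-Q_0(P'G)\le Q_0(G)+O(n^{-3}).
\]
By \eqref{eq-G} and Bochner's formula, $Q_0(G)$ equals, up to $O(n^{-3})$,
\[
\E\bigl((\Delta\chi)^2-2\rho|\nabla\chi|^2\bigr)=\frac{n(n-2\rho)}{16}\|\psi_2\|_2^2+\frac{\ell(\ell-2\rho)}{36}\|\psi_4\|_2^2 .
\]
Here $n-2\rho=\frac{2n}{n+1}$, so the first term is $O(n^{-3})$. Also $\ell=2n+O(1)$ and $\ell-2\rho=n+O(1)$. Together with \eqref{eq-Z} and \eqref{eq-psi4}, we conclude that
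\[
\E Z+\tfrac12\E Z^2\le\Bigl(\frac1{36}+\frac1{72}\Bigr)n^2\|\psi_4\|_2^2+o(n^{-2})\le\frac d{n^2}+o(n^{-2}).
\]
By \eqref{eq-wW} and \eqref{eq-WZ}, $\E w\le1+dn^{-2}+o(n^{-2})$. This completes the proof of Theorem \ref{thm-main}.

\subsection{Proof of Corollary \ref{cor-main}}
For $1\le j<k$, Theorem \ref{thm-main} gives
\[
\Lambda_k(\RP^n)-\Lambda_{k-j}(\RP^n)=\bigl(j+o(1)\bigr)n^{-2}\Lambda_1(\RP^n).
\]
For large $n$, Theorem \ref{thm-general} with $\varepsilon=\frac14$ gives
\[
\Lambda_j(\Sp^n)\le\bigl(\tfrac32n\bigr)^{n/2}\omega_n\le2\bigl(\tfrac34\bigr)^{n/2}\Lambda_1(\RP^n).
\]
The corollary follows by comparing the two estimates. The case $k=2$, $j=1$ contradicts Conjecture \ref{conj}.

\end{document}
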